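\documentclass[12pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Flags}{\mathrm{Flags}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

\begin{document}
\pagestyle{plain}
\title{A universality theorem for syzygies of Kazhdan--Lusztig ideals}
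\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, the syzygies of classical determinantal ideals are given by a tableau rule of [Lascoux '78]. [Woo--Yong '08] asked for a rule for \emph{Schubert determinantal ideals}, and more generally for \emph{Kazhdan--Lusztig ideals}. We show that these syzygies are universal: the multigraded Betti table of any squarefree monomial ideal is a slice of the Betti table of an explicit Schubert determinantal ideal of polynomial size. We deduce that:
\begin{itemize}
\item a Betti number can be nonzero in exactly a prescribed finite set of positive characteristics, going beyond [Hashimoto '90];
\item over any field, nonvanishing of multigraded Betti numbers is $\PSPACE$-complete, so they have no counting rule, even a signed one, unless $\mathsf{PP}=\PSPACE$.
\end{itemize}
The same statements hold for weight multiplicities in the cohomology of line bundles on Schubert varieties. This obstructs a combinatorial Borel--Weil--Bott theorem for these varieties. The proof uses the Gr\"obner basis theorem of [Woo--Yong '12].
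\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kazhdan--Lusztig ideals give the local equations of type $A$ Schubert varieties. Among them are the Schubert determinantal ideals of W.~Fulton \cite{Ful92}, and hence the classical determinantal ideals. A.~Woo and A.~Yong \cite{WY12} found a Gr\"obner basis for all of these ideals and used it to explain a pipe dream formula for their $K$-polynomials. A $K$-polynomial records only alternating sums of Betti numbers. The individual Betti numbers are the subject of \cite[Problems~5.3 and~5.4]{WY08} and \cite[Problem~6.12]{WY23}:

\begin{problem}\label{problem:intro}
Describe the minimal free resolutions of Kazhdan--Lusztig ideals, or at least of Schubert determinantal ideals. In particular, find a combinatorial rule for their multigraded Betti numbers.
\end{problem}

The model is A.~Lascoux's resolution \cite{Las78}. It shows that in characteristic zero the multigraded Betti numbers of a classical determinantal ideal count pairs of semistandard tableaux. M.~Kummini, V.~Lakshmibai, P.~Sastry and C.~S.~Seshadri \cite{KLSS15} extended his method to a class of Grassmannian Schubert varieties. For general Schubert determinantal ideals, the minimal generators \cite{GY24} and the regularity \cite{PSW24} are known.

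We give a negative answer to the request for a rule. Every multigraded Betti number of every squarefree monomial ideal turns out to be a Betti number of a Schubert determinantal ideal, through a construction that takes polynomial time and does not depend on the field. Thus the homology of any finite simplicial complex is a graded piece of such a resolution. M.~Hashimoto \cite{Has90} found that determinantal ideals can have extra syzygies in characteristic $3$; we find that Schubert determinantal ideals can have them in every positive characteristic. The obstruction persists over $\mathbb C$, where deciding if a multigraded Betti number is nonzero is $\PSPACE$-complete. Hence no rule counting tableaux, pipe dreams or similar objects can exist, even with signs, unless $\mathsf{PP}=\PSPACE$.

Our proof passes through a second problem, that of extending the Borel--Weil--Bott theorem from flag varieties to Schubert varieties. For dominant line bundles the answer is the Demazure character formula. For other line bundles there are criteria for the existence of sections \cite{Dab92} and partial results on higher cohomology \cite{BKS04}. We prove that these cohomology groups are universal in the same sense. We also prove that each of their weight spaces is a space of syzygies of a Schubert determinantal ideal.

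These results are in the spirit of R.~Vakil's Murphy's law \cite{Vak06}. For Schubert varieties, the closest precedents concern intersection cohomology: P.~Polo's construction of arbitrary Kazhdan--Lusztig polynomials \cite{Pol99}, and G.~Williamson's construction of large torsion \cite{Wil17}. For syzygies, W.~Bruns and J.~Herzog \cite{BH97} realized arbitrary simplicial complexes in resolutions of semigroup rings. We do not use these results. The older tools that we do use are G.~Kempf's local cohomology along Bruhat cells \cite{Kem78}, the Kempf--Lascoux--Weyman technique \cite{Wey03}, and the Gr\"obner basis and parabolic moving of \cite{WY12}.

\subsection{Organization of the paper}
Section~2 collects background and states the main result (Theorem~\ref{thm:main}).

Section~3 attaches a pair of permutations to a squarefree monomial ideal. It states the equations of their Kazhdan--Lusztig variety (Theorem~\ref{thm:chart}) and the universality theorem for line bundles (Theorem~\ref{thm:line}).

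Section~4 converts line bundle cohomology into syzygies (Theorem~\ref{thm:transfer}), and deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:line}.

Section~5 gives the applications to torsion and to Problem~\ref{problem:intro}, and says what remains open.

Section~6 proves Theorems~\ref{thm:chart} and~\ref{thm:line}. It does not depend on Sections~4 and~5.

\section{Schubert determinantal ideals and the main theorem}

\subsection{Schubert varieties and their charts}
Let $\Bbbk$ be a field. The dimensions we compute do not change under field extension, so we assume $\Bbbk$ is algebraically closed in geometric arguments. Write $[n]=\{1,\ldots,n\}$. Let $B,B_-,T\subset GL_n$ be the upper triangular, lower triangular and diagonal subgroups, and let $\Flags(\Bbbk^n)=GL_n/B$.

Unlike \cite{WY12}, we number the rows of a matrix from the top. We identify $w\in S_n$ with the permutation matrix having $1$'s, called {\bf dots}, in positions $(w(j),j)$. An {\bf inversion} is a pair of dots with one southwest of the other, and $\ell(w)$ is the number of inversions. The simple transpositions are $s_1,\ldots,s_{n-1}$.

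The {\bf Schubert variety} $X_w$ is the closure of $X_w^\circ=BwB/B\cong\mathbb A^{\ell(w)}$. We identify the opposite cell $\Omega_v^\circ=B_-vB/B$ with the space of matrices that have a $1$ at each dot of $v$, and $0$'s directly above and directly to the right of each dot. The {\bf Kazhdan--Lusztig variety} is $\cN_{v,w}=X_w\cap\Omega^\circ_v$, and its ideal in $\Bbbk[\Omega_v^\circ]$ is the {\bf Kazhdan--Lusztig ideal} $I_{v,w}$. Let $U_v=v\Omega^\circ_{id}$, an affine open neighborhood of $vB$.

We grade $T$-modules by $\ZZ^n$, so that the $i$-th coordinate function on $\Bbbk^n$ has degree $\ee_i$. The coordinate in position $(i,j)$ on $\Omega_v^\circ$ then has degree $\ee_i-\ee_{v(j)}$, and this grading of $\Bbbk[\Omega_v^\circ]$ is positive. The cell $X_v^\circ$ has one coordinate of degree $\ee_i-\ee_{i'}$ for each inversion of $v$ lying in rows $i<i'$.

\begin{fact}[{\cite[Lemma~A.4]{KL79}; see \cite[Section~3]{WY08}}]\label{fact:KL}
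The set $X_w\cap U_v$ is empty unless $v\le w$ in Bruhat order. If $v\leq w$, it is $T$-equivariantly isomorphic to $\cN_{v,w}\times X_v^\circ$, and $\cN_{v,w}$ is reduced and irreducible of dimension $\ell(w)-\ell(v)$.
\end{fact}

\begin{fact}[{\cite[Main Theorem]{WY12}}]\label{fact:GB}
Over any field, $I_{v,w}$ has a Gr\"obner basis with squarefree lead terms.
\end{fact}

A proper morphism $f:X\to Y$ is {\bf cohomologically trivial} if $f_*\cO_X=\cO_Y$ and $R^if_*\cO_X=0$ for $i>0$. Pulling back along such an $f$ preserves the cohomology of vector bundles. The property is preserved by flat base change, and can be checked after faithfully flat base change. If $f$ has the property, then $g\circ f$ has it exactly when $g$ does.

\begin{fact}[{\cite[Theorem~3.3.4]{BK05}}]\label{fact:BS}
The Bott--Samelson resolution of $X_w$ attached to any reduced word is cohomologically trivial.
\end{fact}

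Let $\cF_1\subset\cdots\subset\cF_n$ be the tautological bundles on $\Flags(\Bbbk^n)$. For $\lambda\in\ZZ^n$ set
\[\cL_\lambda=\bigotimes_{j=1}^n\left((\cF_j/\cF_{j-1})^*\right)^{\otimes\lambda_j}.\]
On $U_v$ this line bundle is trivialized by a section of degree $v\lambda:=\sum_j\lambda_j\ee_{v(j)}$.

\subsection{Betti numbers}
Let $R=\Bbbk[z_{ij}:1\le i,j\le N]$, graded by $\deg z_{ij}=(\ee_i,\ee_j)\in\ZZ^{2N}$. For $w\in S_N$, the {\bf Schubert determinantal ideal} $I_w\subset R$ is generated by the minors expressing that each southwest submatrix of $(z_{ij})$ has rank at most that of the same submatrix of $w$. It is the prime ideal of the closure of $BwB$ in the space of $N\times N$ matrices \cite{Ful92}. It is also a Kazhdan--Lusztig ideal for $S_{2N}$, and the two gradings agree up to relabeling \cite[Sections~2.3 and~4.1]{WY12}. So every example constructed below is an example for Kazhdan--Lusztig ideals.

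The {\bf multigraded Betti numbers} of a graded module $M$ over a polynomial ring are
\[\beta_{i,\dd}(M)=\dim_\Bbbk\Tor_i(M,\Bbbk)_{\dd}.\]

\subsection{Universality}
Fix $k,l\geq 1$ and nonempty subsets $\sigma_1,\ldots,\sigma_l\subseteq[k]$, and let
\begin{equation}\label{eqn:J}
J=\bigcap_{b=1}^l\langle t_a: a\in\sigma_b\rangle\subset\Bbbk[t_1,\ldots,t_k].
\end{equation}
Every nonzero proper squarefree monomial ideal has this form. We identify a subset $W\subseteq[k]$ with its indicator vector in $\ZZ^k$. All the $\ZZ^k$-graded Betti numbers of $J$ lie in such degrees.

\begin{maintheorem}\label{thm:main}
From $\sigma_1,\ldots,\sigma_l$ one can compute, in time polynomial in $k+l$, a permutation $\widehat w\in S_N$, an integer $c$ and an injective affine map $\phi:\ZZ^k\to\ZZ^{2N}$ such that, over every field,
\[\beta_{i+c,\,\phi(W)}(R/I_{\widehat w})=\beta_{i,W}(J)\qquad\text{for all $i\in\ZZ$ and $W\subseteq[k]$.}\]
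\end{maintheorem}

\section{Woven permutations and line bundles on Schubert varieties}

\subsection{Blocks and threads}\label{subsect:weave}
Let $\Gamma$ be the set of symbols $(a,b)$, $(a,*)$ and $(*,b)$ with $a\in[k]$ and $b\in[l]$, and put $n=2|\Gamma|$. The {\bf row order} on $\Gamma$ is
\[(*,1),\ldots,(*,l);\quad (1,1),\ldots,(1,l),(1,*);\quad\ldots;\quad (k,1),\ldots,(k,l),(k,*),\]
and the {\bf column order} is
\[(1,*),\ldots,(k,*);\quad (1,1),\ldots,(k,1),(*,1);\quad\ldots;\quad (1,l),\ldots,(k,l),(*,l).\]
If $\gamma$ is the $i$-th symbol in the row order, we name rows $2i-1$ and $2i$ of the $n\times n$ grid $\gamma^-$ and $\gamma^+$. We name the columns in the same way, using the column order. The two rows and two columns of $\gamma$ meet in a $2\times2$ square, the {\bf block} of $\gamma$.

We also partition the rows and the columns into {\bf threads}:
\[
\begin{array}{c|l|l}
\text{thread}&\text{rows}&\text{columns}\\ \hline
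H_a&(a,1)^+,\ldots,(a,l)^+,(a,*)^-&(a,*)^+,(a,1)^-,\ldots,(a,l)^-\\
V_b&(*,b)^+,(1,b)^-,\ldots,(k,b)^-&(1,b)^+,\ldots,(k,b)^+,(*,b)^-\\
H'_a&(a,*)^+&(a,*)^-\\
V'_b&(*,b)^-&(*,b)^+
\end{array}
\]
Each list is increasing, and we number its entries $0,1,2,\ldots$. Thus each thread is a square submatrix of the grid. For every $\gamma$, the rows $\gamma^-$ and $\gamma^+$ belong to different threads, and so do the columns $\gamma^-$ and $\gamma^+$.

Let $\Gamma_J=\Gamma\setminus\{(a,b)\in[k]\times[l]:a\notin\sigma_b\}$, and let $s=s_1s_3\cdots s_{n-1}$. Define four permutations in $S_n$:
\begin{itemize}
\item $u$ has its dots on the antidiagonal of every block;
\item $w$ has its dots on the diagonal of the blocks in $\Gamma_J$, and on the antidiagonal of the other blocks;
\item $\widetilde v$ is the identity matrix on every thread;
\item $v=s\widetilde vs$.
\end{itemize}
We call $(v,w)$ the {\bf woven pair} of $J$.

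\subsection{The Kazhdan--Lusztig variety of a woven pair}
Introduce variables $x_{ab},y_{ab}$ for $a\in[k]$ and $b\in[l]$, and define the monomials
\[f_{(a,b)}=x_{ab}y_{ab},\qquad f_{(a,*)}=x_{a1}\cdots x_{al},\qquad f_{(*,b)}=y_{1b}\cdots y_{kb}.\]
For a row $i$, put $\chi_i=\ee_{s(i)}$. A degree is {\bf external} if it equals $\chi_i-\chi_{i'}$ for rows $i,i'$ in different threads.

\begin{theorem}\label{thm:chart}
For the woven pair $(v,w)$ and suitable signs, the coordinate ring of $X_w\cap U_v$ is the graded complete intersection
\[\Bbbk[x_{ab},\,y_{ab},\,p_\gamma,\,q_\gamma\ (\gamma\in\Gamma),\ \zeta_1,\ldots,\zeta_{\ell(v)}]\big/\langle\, p_\gamma q_\gamma\pm f_\gamma:\gamma\in\Gamma_J\,\rangle.\]
The displayed equations are homogeneous. The variables $p_\gamma$, $q_\gamma$ and $\zeta_j$ have external degrees. The degree of $x_{ab}$ is $\chi_i-\chi_{i'}$, where $i'$ and $i$ are the rows numbered $b-1$ and $b$ in $H_a$. The same formula holds for $y_{ab}$, with the rows numbered $a-1$ and $a$ in $V_b$.
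\end{theorem}

\begin{example}
Let $k=l=1$ and $J=\langle t_1\rangle$. Then $u=654321$, $w=563412$, $\widetilde v=645231$ and $v=351624$. A general point of $\Omega_v^\circ$ is
\[\begin{pmatrix}
0&0&1&0&0&0\\
0&0&z_{23}&0&1&0\\
1&0&0&0&0&0\\
z_{41}&0&z_{43}&0&z_{45}&1\\
z_{51}&1&0&0&0&0\\
z_{61}&z_{62}&z_{63}&1&0&0
\end{pmatrix},\]
and $I_{v,w}$ is generated by the southwest minors of sizes $1$, $3$ and $5$. Put $x=z_{51}z_{62}-z_{61}$ and $y=z_{43}$. Up to sign, these minors are
\[z_{62}z_{51}-x,\qquad z_{41}z_{63}+xy,\qquad z_{23}z_{45}-y,\]
as Theorem~\ref{thm:chart} predicts.\qed
\end{example}

\subsection{The universality theorem for line bundles}
The ring in Theorem~\ref{thm:chart} is a complete intersection, so its own syzygies are Koszul. However, the monomials $f_\gamma$ are far from a regular sequence, and their Koszul homology contains the Betti numbers of $J$. We will extract it from nearly extremal weight spaces of a non-dominant line bundle, where the terms $p_\gamma q_\gamma$ act as zero.

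\begin{theorem}\label{thm:line}
Let $(v,w)$ be the woven pair of $J$. In polynomial time one can compute $\lambda\in\ZZ^n$ with all $|\lambda_j|\le n^4$, an integer $c'$ and an injective affine map $\mu:\ZZ^k\to\ZZ^n$ such that, over every field,
\[H^{c'-i}(X_w,\cL_\lambda)_{\mu(W)}\cong\Tor_i(J,\Bbbk)_W\qquad\text{for all $i\in\ZZ$ and $W\subseteq[k]$.}\]
\end{theorem}

Both theorems are proved in Section~6.

\section{From line bundles to syzygies}

In this section $n\geq2$ and $w\in S_n$ are arbitrary.

\begin{theorem}\label{thm:transfer}
From $w\in S_n$ and $\lambda\in\ZZ^n$ one can compute, in time polynomial in $n+\sum_j|\lambda_j|$, a permutation $\widehat w\in S_N$, an integer $c''$ and an injective affine map $\psi:\ZZ^n\to\ZZ^{2N}$ such that, over every field,
\[H^i(X_w,\cL_\lambda)_\mu\cong\Tor_{c''-i}(R/I_{\widehat w},\Bbbk)_{\psi(\mu)}\qquad\text{for all $i\in\ZZ$ and $\mu\in\ZZ^n$.}\]
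\end{theorem}

Let $\xi_d=(\Bbbk^n/\cF_d)^*$. We consider the vector bundles
\begin{equation}\label{eqn:E}
\cE=\bigotimes_{j=1}^m\Lambda^{a_j}\xi_{d_j}\otimes\bigotimes_{d\in K}\det\cF_d^*,
\end{equation}
where $d_j\in[n-1]$ and $K$ is a multiset of elements of $[n-1]$. When $K$ is empty, the cohomology of $\cE$ consists of syzygies. The main point is that the factors indexed by $K$ can be removed one at a time.

\subsection{Bundles with $K$ empty}
The next lemma is an application of the Kempf--Lascoux--Weyman technique; compare \cite{KLSS15}.

\begin{lemma}\label{lemma:collapse}
Suppose that $K=\emptyset$ and $d_1\le\cdots\le d_m$. Put $N=n+m$ and $\mathbf a=(a_1,\ldots,a_m)$. There is $\widehat w\in S_N$, computable in polynomial time and independent of $\Bbbk$, such that
\[H^i(X_w,\cE)_\mu\cong\Tor_{a_1+\cdots+a_m-i}(R/I_{\widehat w},\Bbbk)_{((0^m,\mu),\,(\mathbf a,0^n))}.\]
\end{lemma}

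\begin{proof}
Call an irreducible closed variety $Y$ of $n\times m$ matrices {\bf stable} if it is preserved by left and right multiplication by invertible upper triangular matrices. The map sending an element of $GL_N$ to its southwest $n\times m$ submatrix is smooth and surjective. It is $GL_n$-equivariant, where $GL_n$ acts on the last $n$ rows. The preimage $\widehat Y$ of a stable $Y$ is open in the product of $Y$ with an affine space, so it is reduced and irreducible. It is also $B\times B$-stable, so it is the closure of $Bw_YB$ in $GL_N$ for some $w_Y\in S_N$. Hence $I_{w_Y}$ is the extension to $R$ of the ideal of $Y$.

Let $P_i\subset GL_n$ be a minimal parabolic subgroup. Then $P_iY$ is stable, and $w_{P_iY}$ is the longer of $w_Y$ and $s_{m+i}w_Y$. Consider the maps
\[P_i\times^BY\to P_iY\qquad\text{and}\qquad P_i\times^BX_{w_Y}\to P_iX_{w_Y}.\]
They have the common faithfully flat base change $P_i\times^B\widehat Y\to P_i\widehat Y$. If $s_{m+i}w_Y<w_Y$, the second map is a $\mathbb P^1$-bundle. Otherwise it is cohomologically trivial by Fact~\ref{fact:BS}, applied to $w_Y$ and to $s_{m+i}w_Y$. In both cases the first map is cohomologically trivial.

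Let $Y_0$ be the space of matrices whose $j$-th column is supported in the first $d_j$ rows, for every $j$. It is stable. Choose a reduced word $w=s_{i_1}\cdots s_{i_\ell}$, and put $Y=P_{i_1}\cdots P_{i_\ell}Y_0$ and $\widehat w=w_Y$. The permutation $w_{Y_0}$ is determined by ranks of generic matrices with prescribed zeros, which are sizes of maximum matchings. So $\widehat w$ is independent of $\Bbbk$ and computable in polynomial time. By induction,
\[P_{i_1}\times^B\cdots\times^BP_{i_\ell}\times^BY_0\longrightarrow Y\]
is cohomologically trivial. It factors through the vector bundle
\[\mathcal Z=\{(F_\bullet,A):F_\bullet\in X_w,\text{ and column $j$ of $A$ lies in $F_{d_j}$ for all $j$}\}\]
by a flat base change of the Bott--Samelson resolution of $X_w$. Therefore $\mathcal Z\to Y$ is cohomologically trivial.

Let $R'$ be the coordinate ring of the space of $n\times m$ matrices, and let $\xi=\bigoplus_j\xi_{d_j}$. The sheaf $\cO_{\mathcal Z}$ is resolved by a Koszul complex $\Lambda^\bullet\xi\otimes R'$ on $X_w$, whose derived global sections are therefore $\Bbbk[Y]$. Tensoring with $\Bbbk$ over $R'$ kills the differential. Hence, as in \cite[Theorem~5.1.2]{Wey03},
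\[\Tor^{R'}_i(\Bbbk[Y],\Bbbk)\cong\bigoplus_{t\ge0}H^{t-i}(X_w,\Lambda^t\xi),\]
compatibly with row and column degrees. The part of $\Lambda^\bullet\xi$ of column degree $\mathbf a$ is $\cE$.
\end{proof}

\subsection{Trading a determinant for a new row}
Suppose $K\neq\emptyset$. Let $r=\min K$, let $K'$ be $K$ with one copy of $r$ removed, and let $h=\#\{j:d_j<r\}$. Write $\Bbbk^{n+1}=L\oplus\Bbbk^n$, where the line $L$ comes first and has coordinate index $0$. We mark the tautological bundles on $\Flags(\Bbbk^{n+1})$ with a prime. Put $w'=(1\times w)s_1s_2\cdots s_r\in S_{n+1}$ and
\[\cE'=(\xi'_r)^{\otimes(r+1)}\otimes\bigotimes_{d_j<r}\Lambda^{a_j+1}\xi'_{d_j}\otimes\bigotimes_{d_j\ge r}\Lambda^{a_j}\xi'_{d_j+1}\otimes\bigotimes_{d\in K'}\det(\cF'_{d+1})^*.\]
This bundle again has the form \eqref{eqn:E}, with a smaller multiset.

\begin{lemma}\label{lemma:trade}
For all $i$ and $\mu$ we have $H^i(X_w,\cE)_\mu\cong H^{i+r}(X_{w'},\cE')_{(h+|K|,\,\mu)}$.
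\end{lemma}

\begin{proof}
Let
\[\widetilde X=\{(F_\bullet,\,G_1\subset\cdots\subset G_r):F_\bullet\in X_w,\ G_d\subset L\oplus F_d,\ \dim G_d=d\}.\]
The projection $\pi:\widetilde X\to X_w$ is a tower of $\mathbb P^1$-bundles. Let $\rho$ send a point of $\widetilde X$ to the flag
\[G_1\subset\cdots\subset G_r\subset L\oplus F_r\subset\cdots\subset L\oplus F_n.\]
Appending $s_1\cdots s_r$ to a reduced word for $1\times w$ gives a reduced word for $w'$. Its Bott--Samelson variety is the fiber product over $X_w$ of $\widetilde X$ and the Bott--Samelson variety for $w$. By Fact~\ref{fact:BS}, $\rho:\widetilde X\to X_{w'}$ is cohomologically trivial. So we may compute with $\rho^*\cE'$.

For $d\geq r$ we have $\rho^*\xi'_{d+1}=\pi^*\xi_d$ and $\rho^*\det(\cF'_{d+1})^*=L^*\otimes\pi^*\det\cF_d^*$. For $d\le r$ there is an exact sequence
\[0\to\pi^*\xi_d\to\rho^*\xi'_d\to\cM_d\to0,\qquad\text{where }\cM_d=\big((L\oplus F_d)/G_d\big)^*.\]
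Thus $\rho^*\cE'$ has an equivariant filtration whose quotients have the form
\[(L^*)^{\otimes(|K|-1)}\otimes\pi^*\mathcal G\otimes\cM,\qquad\cM=\cM_1^{\otimes b_1}\otimes\cdots\otimes\cM_r^{\otimes b_r}.\]
Here $\mathcal G$ is a bundle on which the scaling of $L$ acts trivially, all $b_d\ge0$, and
\[b_1+\cdots+b_{r-1}\le h,\qquad b_r\le r+1.\]
Both inequalities are equalities for exactly one quotient, which we call the top one. For it, $\mathcal G=\cE\otimes\det\cF_r$.

We now find the part of $R^\bullet\pi_*\cM$ of degree $h+1$ in coordinate $0$. The map $\pi$ and the bundle $\cM$ are restricted from a $GL_n$-equivariant fiber bundle and line bundle over $\Flags(\Bbbk^n)$. So it suffices to compute on the fiber $\Phi$ over the standard flag. This fiber is a smooth projective toric variety for the diagonal torus, and $\cM_d$ is the pullback of $\cO(-1)$ under the surjection $\Phi\to\mathbb P^d$ that remembers $G_d$. Let
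\[\Sigma=\sum_{d=1}^r b_d\cdot\mathrm{conv}(\ee_0,\ldots,\ee_d).\]
We apply the Batyrev--Borisov theorem on inverses of nef line bundles \cite[Theorem~9.2.7]{CLS11}, whose proof works in any characteristic. It says that $\cM$ has cohomology on $\Phi$ only in degree $\dim\Sigma$, with one basis vector for each lattice point in the relative interior of $\Sigma$, of that degree.

Every point of $\Sigma$ has nonnegative coordinates with sum $b_1+\cdots+b_r$. If $b_r=0$, coordinate $0$ is therefore at most $h$. If $b_r>0$, an interior lattice point has all coordinates positive, so coordinate $0$ is at most $b_1+\cdots+b_r-r\le h+1$. Equality requires the top quotient and the point $(h+1,1,\ldots,1)$. This point is indeed interior, since for the top quotient $\Sigma$ contains $h\ee_0+(r+1)\,\mathrm{conv}(\ee_0,\ldots,\ee_r)$. The equivariant line bundle whose fiber at the standard flag has degree $\ee_1+\cdots+\ee_r$ is $\det\cF_r^*$.

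It follows that the part of $R^j\pi_*\rho^*\cE'$ of degree $h+|K|$ in coordinate $0$ is $\cE$ for $j=r$, and is zero otherwise. The Leray spectral sequence completes the proof.
\end{proof}

\begin{example}
Let $X_w=\mathbb P^1$ and $\cE=\cO(1)$, so $r=1$ and $\cE'=\xi_1'\otimes\xi_1'$. Lemma~\ref{lemma:collapse} produces the variety of $3\times2$ matrices of rank at most one. The two sections of $\cO(1)$ correspond to the two $2\times2$ minors that use the new row.\qed
\end{example}

\noindent\emph{Proof of Theorem~\ref{thm:transfer}:}
Up to a character of $T$, we have $\cL_\lambda=\bigotimes_{d<n}(\det\cF_d^*)^{\otimes(\lambda_d-\lambda_{d+1})}$ and $\det\cF_d=\Lambda^{n-d}\xi_d$. So after a shift of degrees, $\cL_\lambda$ has the form \eqref{eqn:E} with $m+|K|=D$, where $D=\sum_d|\lambda_d-\lambda_{d+1}|$. Apply Lemma~\ref{lemma:trade} $|K|$ times, and then Lemma~\ref{lemma:collapse}. Each application of Lemma~\ref{lemma:trade} increases $n$ by one and $m$ by at most $n+D$. Hence $N=O((n+D)^2)$.\qed

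\medskip
\noindent\emph{Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:line}:}
Apply Theorem~\ref{thm:transfer} to the $w$ and $\lambda$ of Theorem~\ref{thm:line}. Take $c=c''-c'$ and $\phi=\psi\circ\mu$.\qed

\section{Torsion and combinatorial rules}

\subsection{Dependence on the characteristic}
Let $\Delta$ be a simplicial complex on $[k]$, other than the full simplex, with minimal nonfaces $\sigma_1,\ldots,\sigma_l$. Define $J$ by \eqref{eqn:J}. Then $F\in\Delta$ if and only if $\prod_{a\notin F}t_a\in J$. So the Koszul complex of $J$ in degree $[k]$ is the augmented chain complex of $\Delta$, and
\begin{equation}\label{eqn:simplicial}
\dim\widetilde H_{i-1}(\Delta;\Bbbk)=\beta_{i+c,\,\phi([k])}(R/I_{\widehat w})=\dim H^{c'-i}(X_w,\cL_\lambda)_{\mu([k])}.
\end{equation}

\begin{corollary}\label{cor:torsion}
\leavevmode
\begin{itemize}
\item[(I)] For every finite set $\mathcal P$ of primes, some multigraded Betti number of some Schubert determinantal ideal is nonzero if and only if $\operatorname{char}\Bbbk\in\mathcal P$. The same holds for some weight space $H^i(X_w,\cL_\lambda)_\mu$.
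\item[(II)] There is a constant $C$ with the following property. For every prime $p$ there is $w\in S_N$, with $N\le C(\log p)^C$, such that some total Betti number of $I_w$ is larger in characteristic $p$ than in characteristic $0$.
\end{itemize}
\end{corollary}

\begin{proof}
For (I), take $i=2$ in \eqref{eqn:simplicial}, and let $\Delta$ triangulate a disk attached to a circle by a map of degree $\prod_{p\in\mathcal P}p$.

For (II), A.~Newman \cite{New19} shows that there is a complex with $O(\sqrt{\log p})$ vertices whose first integral homology has torsion subgroup $\ZZ/p$. Let $\Delta$ be its $2$-skeleton. The minimal nonfaces of $\Delta$ have at most four elements, so $N$ is bounded by a polynomial in $\log p$. By \eqref{eqn:simplicial}, one multigraded Betti number increases in characteristic $p$. None can decrease: the Hilbert function of $I_w$ is independent of the field \cite{WY12}, so $\ZZ[z_{ij}]/I_w$ is free over $\ZZ$.
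\end{proof}

\subsection{The complexity of Betti numbers}
In the following problems all integers are written in unary.

\begin{theorem}\label{thm:pspace}
Fix any field $\Bbbk$. Both of these problems are $\PSPACE$-complete:
\begin{itemize}
\item[(A)] given $w,i,\dd$, decide whether $\beta_{i,\dd}(R/I_w)\neq0$;
\item[(B)] given $w,\lambda,i,\mu$, decide whether $H^i(X_w,\cL_\lambda)_\mu\ne0$.
\end{itemize}
\end{theorem}

By \eqref{eqn:simplicial}, hardness comes down to hardness of homology for complexes given by their minimal nonfaces. This was shown to be $\mathsf{NP}$-hard in \cite{AS16}, $\mathsf{QMA}_1$-hard in \cite{CK24}, and $\PSPACE$-complete in characteristic zero in \cite{Rud24}. We include a short argument that works over every field. It starts from a theorem of P.~Gopalan, P.~Kolaitis, E.~Maneva and C.~Papadimitriou \cite{GKMP09}: it is $\PSPACE$-complete to decide whether the subgraph of the hypercube induced on the solutions of a $3$-CNF formula has more than one component.

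\begin{proof}
Let $\varphi$ be a CNF formula in $r$ variables. We may assume that it has at least one clause, and that no clause contains complementary literals. Let $C(\varphi)$ be the union of the faces of $[0,1]^r$ all of whose vertices satisfy $\varphi$. A face of the cube of dimension $j$ corresponds to a consistent set $\alpha$ of $r-j$ literals. It lies in $C(\varphi)$ exactly when $\alpha$ meets every clause.

Let $\Delta(\varphi)$ have a vertex for each of the $2r$ literals and for each clause. Its minimal nonfaces are the pairs of complementary literals, and the pairs formed by a clause and one of its literals. Thus a face is a consistent set $\alpha$ together with a set of clauses missed by $\alpha$.

The faces for which $\alpha$ misses some clause form a subcomplex. Filter its augmented chain complex by $|\alpha|$. The quotients are sums of augmented chain complexes of nonempty simplices, so this subcomplex is acyclic. The remaining faces are the consistent sets meeting every clause, and the relative boundary map deletes a literal. Up to signs of basis vectors, this is the cellular cochain complex of $C(\varphi)$. Hence
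\begin{equation}\label{eqn:cube}
\widetilde H_{r-1-j}(\Delta(\varphi);\Bbbk)\cong H^j(C(\varphi);\Bbbk).
\end{equation}

Now form $\varphi'$ by adding two new variables $X,X'$ as literals to every clause, and appending the clause $\neg X\vee\neg X'$. Let $\Lambda$ be the path in the square from $(1,0)$ through $(0,0)$ to $(0,1)$. Then
\[C(\varphi')=\big(C(\varphi)\times\Lambda\big)\cup\big([0,1]^r\times\partial\Lambda\big),\]
which is homotopy equivalent to the suspension of $C(\varphi)$. So $H^1(C(\varphi');\Bbbk)\ne0$ if and only if the solution graph of $\varphi$ has more than one component. By \eqref{eqn:cube} and \eqref{eqn:simplicial}, both (A) and (B) are $\PSPACE$-hard.

Theorem~\ref{thm:transfer} reduces (B) to (A), so it remains to put (A) in $\PSPACE$. We may take $\Bbbk$ to be a prime field. In degree $\dd$, the Koszul complex of $R/I_w$ is the Koszul complex of $R$ modulo the span of monomial multiples of minors. So $\beta_{i,\dd}$ is an alternating sum of the ranks of a bounded number of matrices. These have exponential size, and their entries are computable in polynomial space. Rank is computable in polylogarithmic parallel time \cite{Mul87}, hence in space polylogarithmic in the size of the matrix.
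\end{proof}

We use the standard meaning of a combinatorial rule \cite{Pak24}. A function has a {\bf positive rule} if it counts objects of polynomial size that can be recognized in polynomial time, that is, if it lies in $\#\mathsf P$. It has a {\bf signed rule} if it is a difference of two such functions.

Lascoux's resolution is a positive rule in this sense, and so is the Borel--Weil--Bott theorem. The pipe dream formula \cite[Section~4]{WY12} is a signed rule for $\sum_i(-1)^i\beta_{i,\dd}(R/I_w)$.

\begin{corollary}\label{cor:norule}
Fix any field. The numbers $\beta_{i,\dd}(R/I_w)$ have no positive rule unless $\mathsf{NP}=\PSPACE$, and no signed rule unless $\mathsf{PP}=\PSPACE$. The same is true of the numbers $\dim H^i(X_w,\cL_\lambda)_\mu$.
\end{corollary}

\begin{proof}
Positivity of a function with a positive rule is in $\mathsf{NP}$, and positivity of a function with a signed rule is in $\mathsf{PP}$. Now apply Theorem~\ref{thm:pspace}.
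\end{proof}

Two parts of Problem~\ref{problem:intro} remain open. First, Theorem~\ref{thm:pspace} concerns multigraded Betti numbers. For total Betti numbers we prove only Corollary~\ref{cor:torsion}(II). Second, our construction does not stay within ladder determinantal ideals, so it does not exclude a characteristic zero rule for Schubert varieties in Grassmannians.

\section{Proof of Theorems~\ref{thm:chart} and~\ref{thm:line}}

We return to the notation of Section~\ref{subsect:weave}. We first parametrize $\cN_{\widetilde v,u}$, then move to $\cN_{v,u}$, and then cut out $\cN_{v,w}$.

\subsection{Coordinates on the threads}
Every dot of $u$ lies in a thread. In the numbering internal to each thread, the dots of $u$ are
\begin{equation}\label{eqn:dots}
\begin{array}{lll}
\text{in }H_a:&(b-1,b)\text{ for }b\in[l],&\text{and }(l,0);\\
\text{in }V_b:&(a,a-1)\text{ for }a\in[k],&\text{and }(0,k).
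\end{array}
\end{equation}

\begin{lemma}\label{lemma:length}
We have $\ell(u)-\ell(\widetilde v)=2kl$.
\end{lemma}

\begin{proof}
Change $\widetilde v$ into $u$ one thread at a time. This creates $l$ inversions inside each $H_a$ and $k$ inside each $V_b$. We show that at each step, a dot $\delta$ outside the thread keeps its number of inversions with the thread.

Suppose the thread has $i$ rows above $\delta$ and $j$ columns to its left. The number of its dots southwest of $\delta$, minus the number northeast of $\delta$, is always $j-i$. So it suffices to track the number southwest of $\delta$. For the identity this is $\max(0,j-i)$. By \eqref{eqn:dots}, it changes for $H_a$ only if $1\le j\le i\le l$, and for $V_b$ only if $1\le i\le j\le k$.

For $H_a$, the condition $1\le i\le l$ forces $\delta$ to lie in a row $(a,b)^-$, and then $i=b-1$. In both $u$ and $\widetilde v$, the dot of this row is in column $(a,b)^+$ or further right. So $j\geq b+1>i$.

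For $V_b$, the condition $1\le j\le k$ forces $\delta$ to lie in a column $(a,b)^-$, and then $j=a-1$. In both $u$ and $\widetilde v$, the dot of this column is in row $(a,b)^+$ or lower. So $i\ge a+1>j$.
\end{proof}

Let $D(c_1,\ldots,c_m)$ be the matrix with rows and columns $0,\ldots,m$ that has $1$'s on the diagonal, $c_i$ in position $(i,i-1)$, and $0$'s elsewhere. Let $M=M(\mathbf x,\mathbf y)$ be the $n\times n$ matrix that equals
\[D(x_{a1},\ldots,x_{al})^{-1}\text{ on }H_a,\qquad D(y_{1b},\ldots,y_{kb})\text{ on }V_b,\qquad1\text{ on $H_a'$ and $V'_b$},\]
and is zero outside the threads.

\begin{lemma}\label{lemma:pivots}
Suppose all $x_{ab}$ and $y_{ab}$ are nonzero. Then $M=A\,\Pi\,A'$, where $A$ and $A'$ are upper triangular with $2\times2$ identity matrices along the diagonal, and the nonzero entries of $\Pi$ are at the dots of $u$. The block of $\gamma$ in $\Pi$ is
\[\begin{pmatrix}0&\pi'_\gamma\\ \pi_\gamma&0\end{pmatrix},\qquad\text{where }\pi'_\gamma/\pi_\gamma=\pm f_\gamma.\]
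\end{lemma}

\begin{proof}
If all $c_i\ne0$, use them as pivots in $D(c_1,\ldots,c_m)$, with upward row operations and rightward column operations. What remains is $c_i$ in position $(i,i-1)$ and one entry in position $(0,m)$. That entry is $\pm(c_1\cdots c_m)^{-1}$, since the determinant is $1$. Inverting gives the analogous factorization of $D(c_1,\ldots,c_m)^{-1}$.

Assemble these factorizations over all threads. Rows $\gamma^-,\gamma^+$ lie in different threads, as do columns $\gamma^-,\gamma^+$, so $A$ and $A'$ have the stated form. For $\gamma=(a,b)$, $(a,*)$ and $(*,b)$, the pair $(\pi_\gamma,\pi'_\gamma)$ is respectively
\[(x_{ab}^{-1},\,y_{ab}),\qquad(1,\,\pm f_{(a,*)}),\qquad(\pm f_{(*,b)}^{-1},\,1).\qedhere\]
\end{proof}

The map $(\mathbf x,\mathbf y)\mapsto M$ is a closed embedding of $\mathbb A^{2kl}$ in $\Omega^\circ_{\widetilde v}$. By Lemma~\ref{lemma:pivots}, a general point of the image lies in $BuB$. Lemma~\ref{lemma:length} and Fact~\ref{fact:KL} now give
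\begin{equation}\label{eqn:threads}
\cN_{\widetilde v,u}=\{M(\mathbf x,\mathbf y)\}\cong\mathbb A^{2kl}.
\end{equation}

\subsection{Parabolic moving and the proof of Theorem~\ref{thm:chart}}
We need an explicit form of the parabolic moving of \cite[Section~5.1]{WY12}. Let $\varepsilon_i(c)$ be the identity matrix with $c$ added in position $(i+1,i)$.

\begin{lemma}\label{lemma:move}
Let $v'\le u$.
\begin{itemize}
\item[(I)] If $s_iv'<v'$ and $s_iu<u$, then $(c,Z)\mapsto\varepsilon_i(c)s_iZ$ is an isomorphism $\mathbb A^1\times\cN_{v',u}\to\cN_{s_iv',u}$.
\item[(II)] If $v's_i<v'$ and $us_i<u$, then $(c,Z)\mapsto Zs_i\varepsilon_i(c)$ is an isomorphism $\mathbb A^1\times\cN_{v',u}\to\cN_{v's_i,u}$.
\end{itemize}
\end{lemma}

\begin{proof}
The formula in (I) gives an isomorphism $\mathbb A^1\times\Omega^\circ_{v'}\to\Omega^\circ_{s_iv'}$. Its inverse reads off the entry $c$ just below the dot in row $i$, subtracts $c$ times row $i$ from row $i+1$, and swaps these rows. Since $s_iu<u$, these row operations preserve $\overline{BuB}$. Part (II) is the same argument for columns.
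\end{proof}

\noindent\emph{Conclusion of the proof of Theorem~\ref{thm:chart}:}
Each of $s_1,s_3,\ldots,s_{n-1}$ is a left and a right descent of $u$. The following table locates the dots of $\widetilde v$, with signs omitted. An index outside $[k]$ or $[l]$ is to be read as $*$.
\[
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{\text{column of the dot in}}&\multicolumn{2}{c}{\text{row of the dot in}}\\
\gamma&\text{row }\gamma^+&\text{row }\gamma^-&\text{column }\gamma^+&\text{column }\gamma^-\\ \hline
(a,b)&(a,b-1)&(a+1,b)&(a-1,b)&(a,b+1)\\
(a,*)&(a,*)&(a,l)&(a,1)&(a,*)\\
(*,b)&(1,b)&(*,b)&(*,b)&(k,b)
\end{array}
\]
In each half of the table, the first entry strictly precedes the second in the relevant order. So the length drops at each step as we multiply $\widetilde v$ by the factors of $s$, first on the right and then on the left. By \eqref{eqn:threads} and Lemma~\ref{lemma:move}, $\cN_{v,u}$ is the affine space parametrized by
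\[Z=g(\mathbf p)\;sM(\mathbf x,\mathbf y)s\;g'(\mathbf q).\]
Here $g$ is block diagonal with blocks $\left(\begin{smallmatrix}1&0\\p_\gamma&1\end{smallmatrix}\right)$ in row order, and $g'$ is block diagonal with blocks $\left(\begin{smallmatrix}1&0\\q_\gamma&1\end{smallmatrix}\right)$ in column order.

Suppose all $x_{ab},y_{ab}$ are nonzero. Conjugating the matrices $A,A'$ of Lemma~\ref{lemma:pivots} by block diagonal matrices keeps them upper triangular. Hence $Z\in B\,(gs\,\Pi\,sg')\,B$. The matrix $gs\,\Pi\,sg'$ vanishes outside the blocks, and its block at $\gamma$ is
\[\begin{pmatrix}\pi_\gamma q_\gamma&\pi_\gamma\\ \pi_\gamma(p_\gamma q_\gamma\pm f_\gamma)&\pi_\gamma p_\gamma\end{pmatrix}.\]
Therefore $Z\in BwB$ if $p_\gamma q_\gamma\pm f_\gamma$ vanishes exactly for $\gamma\in\Gamma_J$.

Let $Y\subset\cN_{v,u}$ be the subscheme defined by $p_\gamma q_\gamma\pm f_\gamma$ for $\gamma\in\Gamma_J$. If $S$ is a domain and $0\neq f\in S$, then $S[p,q]/\langle pq-f\rangle$ embeds in $S[p,p^{-1}]$. By induction, $Y$ is reduced and irreducible, and its equations form a regular sequence. We have just seen that its general point lies in $BwB$, so $Y\subseteq\cN_{v,w}$. Since $\ell(w)=\ell(u)-|\Gamma_J|$, the two have the same dimension, and so $Y=\cN_{v,w}$. Fact~\ref{fact:KL} gives the stated presentation, with $\zeta_j$ the coordinates on $X_v^\circ$.

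It remains to find the degrees. An element $t\in T$ acts by $Z\mapsto tZ(v^{-1}tv)^{-1}$. This conjugates $g$ by $t$, conjugates $g'$ by $v^{-1}tv$, and conjugates each thread of $M$ by a diagonal matrix. The last statement gives the degrees of $x_{ab}$ and $y_{ab}$. The first two give
\[\deg p_\gamma=\chi_{\gamma^-}-\chi_{\gamma^+},\qquad\deg q_\gamma=\chi_{\widetilde v(\gamma^-)}-\chi_{\widetilde v(\gamma^+)},\]
where $\gamma^\pm$ denotes a row in the first formula and a column in the second. Both degrees are external.

Two dots of $\widetilde v$ in the same thread do not form an inversion. They lie in different pairs of rows and different pairs of columns, so the corresponding dots of $v$ do not form an inversion either. Hence each $\zeta_j$ has external degree. Finally, the ideal of $Y$ is homogeneous and contains no monomial, so each of its binomial generators is homogeneous.\qed

\subsection{Localizing cohomology at one fixed point}
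Order the threads in any way. List the rows thread by thread, in increasing order within each thread. Define linear functions $\theta,\theta':\ZZ^n\to\ZZ$ by
\[\theta(\chi_i)=\text{the position of row $i$ in this list},\qquad
\theta'(\chi_i)=\text{the position of its thread}.\]
On the degrees of $x_{ab}$ and $y_{ab}$ we have $\theta=1$ and $\theta'=0$. On an external degree, $\theta$ and $\theta'$ are nonzero and have the same sign.

Call a homogeneous element {\bf negative} if $\theta$ is negative on its degree. In any $\ZZ^n$-graded algebra, let $\mathfrak a$ be the ideal generated by the negative elements. It is generated by the negative members of any set of homogeneous algebra generators.

Let $Q$ be a graded polynomial ring whose negative variables are $\eta_1,\ldots,\eta_\kappa$. Then $H^j_{\mathfrak a}(Q)=0$ for $j\ne\kappa$. The module $E=H^\kappa_{\mathfrak a}(Q)$ has a basis consisting of the Laurent monomials in which each $\eta_i$ has negative exponent and each other variable has nonnegative exponent. So if $F_\bullet$ is a finite graded free resolution of a quotient $S$ of $Q$, then
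\begin{equation}\label{eqn:local}
H^j_{\mathfrak a}(S)\cong H_{\kappa-j}(F_\bullet\otimes_QE).
\end{equation}

For $v'\in S_n$, let $\mathcal A_{v'}$ be the coordinate ring of $X_w\cap U_{v'}$. The Gr\"obner basis theorem gives a bound that holds on all of these charts at once.

\begin{lemma}\label{lemma:bound}
If $\theta(\nu)<0$, then $H^j_{\mathfrak a}(\mathcal A_{v'})_\nu=0$ for all $j$ and $v'$.
\end{lemma}

\begin{proof}
We may assume $v'\le w$. Graded Betti numbers can only increase on passing to an initial ideal \cite[Theorem~8.29]{MS05}, and those of a squarefree monomial ideal lie in squarefree degrees. By Facts~\ref{fact:KL} and~\ref{fact:GB}, $\mathcal A_{v'}$ therefore has a finite free resolution over $Q=\Bbbk[\Omega^\circ_{v'}\times X^\circ_{v'}]$ in which each generator has the degree of a squarefree monomial.

On such a degree, $\theta$ is at least $\sum_i\theta(\deg\eta_i)$. On each degree occurring in $E$, it is at least $-\sum_i\theta(\deg\eta_i)$. Now apply \eqref{eqn:local}.
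\end{proof}

Define $\lambda\in\ZZ^n$ by $\lambda_j=-n^3\,\theta(\ee_{v(j)})$.

\begin{lemma}\label{lemma:localize}
If $\theta(\nu)<n^3$, then $H^j(X_w,\cL_\lambda)_{v\lambda+\nu}\cong H^j_{\mathfrak a}(\mathcal A_v)_\nu$ for all $j$.
\end{lemma}

\begin{proof}
The invertible matrices whose $(i,j)$ entry vanishes whenever $\theta(\ee_i)<\theta(\ee_j)$ form a Borel subgroup. Its orbit $C_{v'}$ through $v'B$ is the subspace of $U_{v'}$ on which the negative coordinates vanish. The flag variety has a filtration by closed $T$-stable sets whose successive differences are these orbits. By excision, $C_{v'}$ contributes the groups
\[H^j_{C_{v'}}(U_{v'},\cO_{X_w}\otimes\cL_\lambda)_{v\lambda+\nu}=H^j_{\mathfrak a}(\mathcal A_{v'})_{v\lambda+\nu-v'\lambda}\]
to the resulting long exact sequences of cohomology with supports. It suffices to show that these vanish for $v'\ne v$.

Let $\vartheta=(\theta(\ee_1),\ldots,\theta(\ee_n))$, a rearrangement of $(1,\ldots,n)$. Then $v\lambda=-n^3\vartheta$, and $v'\lambda=-n^3\widetilde\vartheta$ for a different rearrangement $\widetilde\vartheta$. Hence
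\[\theta(v'\lambda-v\lambda)=n^3\,\vartheta\cdot(\vartheta-\widetilde\vartheta)=\tfrac12n^3\,|\vartheta-\widetilde\vartheta|^2\ge n^3.\]
So $\theta(v\lambda+\nu-v'\lambda)<0$, and Lemma~\ref{lemma:bound} applies.
\end{proof}

\subsection{A Koszul complex and the proof of Theorem~\ref{thm:line}}
For $W\subseteq[k]$, let
\[f_W=\prod_{a\in W}f_{(a,*)}\prod_{b\in[l]}f_{(*,b)}.\]

\begin{lemma}\label{lemma:koszul}
Give $\Bbbk[\mathbf x,\mathbf y]$ its grading by monomials. In the degree of $f_W$, the $(l+i)$-th Koszul homology of the sequence $(f_\gamma)_{\gamma\in\Gamma_J}$ on $\Bbbk[\mathbf x,\mathbf y]$ is $\Tor_i(J,\Bbbk)_W$.
\end{lemma}

\begin{proof}
The monomials $x_{ab}y_{ab}$ with $a\in\sigma_b$ form a regular sequence. So we may divide by them, and use the Koszul complex of the elements $f_{(a,*)}$ and $f_{(*,b)}$ on the quotient ring. In the degree of $f_W$, this complex is spanned by pairs $(F,G)$ with $F\subseteq W$ and $G\subseteq[l]$. The pair $(F,G)$ has homological degree $|F|+|G|$ and carries the monomial
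\[\prod_{a\in W\setminus F}f_{(a,*)}\prod_{b\notin G}f_{(*,b)}.\]
This monomial is nonzero in the quotient exactly when $G$ contains
\[G_F=\{b:\sigma_b\cap(W\setminus F)\ne\emptyset\}.\]
The differential deletes an element of $F$ or of $G$.

We have $G_F=[l]$ exactly when $\prod_{a\in W\setminus F}t_a\in J$. The pairs $(F,[l])$ with this property span a subcomplex. It is the degree $W$ part of the Koszul complex of $t_1,\ldots,t_k$ on $J$, shifted by $l$, so it computes $\Tor_\bullet(J,\Bbbk)_W$.

Filter the quotient complex by $|F|$. Each remaining $F$ contributes a shift of the augmented chain complex of the simplex on the nonempty set $[l]\setminus G_F$. Hence the quotient complex is exact.
\end{proof}

\noindent\emph{Conclusion of the proof of Theorem~\ref{thm:line}:}
Let $Q$ be the polynomial ring of Theorem~\ref{thm:chart}, with negative variables $\eta_1,\ldots,\eta_\kappa$. All of these have external degree. Put
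\[\omega=(\eta_1\cdots\eta_\kappa)^{-1}\in E,\qquad\nu(W)=\deg(\omega f_W),\qquad\mu(W)=v\lambda+\nu(W).\]
The degrees of the $x_{ab}$ and $y_{ab}$ are linearly independent, so $\mu$ extends to an injective affine map on $\ZZ^k$. The ring $Q$ has $\ell(u)\le\binom n2$ variables, and $|\theta|<n$ on the degree of each. Hence $\theta(\nu(W))<n^3$.

Let $F_\bullet$ be the Koszul resolution of $\mathcal A_v$ on the equations $p_\gamma q_\gamma\pm f_\gamma$. By Lemma~\ref{lemma:localize} and \eqref{eqn:local},
\[H^j(X_w,\cL_\lambda)_{\mu(W)}\cong H_{\kappa-j}(F_\bullet\otimes_QE)_{\nu(W)}.\]

The function $\theta'$ vanishes on the degrees of $f_W$ and of the generators of $F_\bullet$. So only basis elements of $E$ with the same $\theta'$-value as $\omega$ occur in degree $\nu(W)$. Each basis element of $E$ is $\omega$ times a product of inverses of negative variables and of the remaining variables. Every such factor other than $x_{ab}$ and $y_{ab}$ strictly increases $\theta'$. Thus only $\omega\cdot\Bbbk[\mathbf x,\mathbf y]$ occurs.

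For $\gamma\in\Gamma_J$, the values of $\theta'$ on $\deg p_\gamma$ and $\deg q_\gamma$ are nonzero, and their sum is $\theta'(\deg f_\gamma)=0$. So one of $p_\gamma,q_\gamma$ is negative, and $p_\gamma q_\gamma\,\omega=0$ in $E$. The equation $p_\gamma q_\gamma\pm f_\gamma$ therefore acts on $\omega\cdot\Bbbk[\mathbf x,\mathbf y]$ as $\pm f_\gamma$.

Distinct monomials in $\mathbf x,\mathbf y$ have distinct degrees. It follows that $(F_\bullet\otimes_QE)_{\nu(W)}$ is the Koszul complex of Lemma~\ref{lemma:koszul}. The theorem holds with $c'=\kappa-l$. The data $\lambda$, $\mu$ and $c'$ are read off from the degrees of the variables, so they are independent of $\Bbbk$ and computable in polynomial time.\qed

\end{document}
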